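\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Polynomial curves over local fields]{Endpoint $L^p\to L^q$ bounds for polynomial curves over local fields of any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the strong-type endpoint estimates for convolution with affine arclength measure on polynomial curves in $K^d$, where $K$ is any non-archimedean local field and $d\geq 2$. For a curve of degree $N$ the operator norm is at most $C_dN$, independently of the field. In positive characteristic at most $d$ the usual affine arclength vanishes and the usual exponents are unattainable. We identify the measure and the exponents that replace them.
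\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $K$ be a non-archimedean local field of characteristic $\ell\geq0$, let $d\geq2$, and let $\gamma:K\to K^d$ be a polynomial. Its Hasse derivatives are defined by $\gamma(t+h)=\sum_k\gamma^{[k]}(t)h^k$. To a sequence $\bk$ of integers $0<k_1<\dots<k_d$ we attach the polynomial and the integer
\[
L_{\gamma,\bk}:=\det\big(k_1\gamma^{[k_1]},\dots,k_d\gamma^{[k_d]}\big),\qquad D:=k_1+\dots+k_d,
\]
and the operator
\begin{equation}\label{def:T}
T_{\gamma,\bk}f(x):=\int_K f(x-\gamma(t))\,|L_{\gamma,\bk}(t)|^{1/D}\,dt .
\end{equation}

The main case is the sequence $\bk^*$ of the first $d$ positive integers that are nonzero in $K$. We write $D^*$ for its sum and call $|L_{\gamma,\bk^*}|^{1/D^*}dt$ the \emph{affine arclength measure} of $\gamma$. If $\ell=0$ or $\ell>d$, then $D^*=d(d+1)/2$, and up to a constant this is the familiar measure built from $\det(\gamma',\dots,\gamma^{(d)})$. If $0<\ell\leq d$, the latter determinant vanishes for every curve, and $D^*$ is larger. For instance, $D^*=d^2$ in characteristic two. Our aim is to prove the endpoint bounds for \eqref{def:T} in every dimension and every characteristic.

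\begin{theorem}\label{thm:main}
Let $\gamma:K\to K^d$ be a polynomial of degree at most $N$, and put $p:=D/d$ and $q:=D/(d-1)$. Then $T_{\gamma,\bk}$ maps $L^p(K^d)$ to $L^q(K^d)$, and $L^{q'}(K^d)$ to $L^{p'}(K^d)$, with norm at most $CN$. The constant $C$ depends only on $D$. In particular, for affine arclength measure it may be taken to depend only on $d$.
\end{theorem}

For $\bk=\bk^*$, the gain of integrability, the weight, and the dependence on the degree are all optimal.

\begin{theorem}\label{thm:sharp}
Write $\bk^*=(k_1,\dots,k_d)$.
\begin{enumerate}
\item Let $w\geq0$ be locally integrable on $K$, and suppose that the operator $f\mapsto\int f(\cdot-\gamma(t))w(t)\,dt$ maps $L^p$ to $L^q$ with norm $A$. If $\frac1p-\frac1q>\frac1{D^*}$, then $w=0$ a.e. If $\frac1p-\frac1q=\frac1{D^*}$, then
\[
w\leq A\,\big|\det(\gamma^{[k_1]},\dots,\gamma^{[k_d]})\big|^{1/D^*}\quad\text{a.e.}
\]
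\item For each $N\geq k_d$ there is a polynomial $\gamma$ of degree at most $N$ for which the norm of $T_{\gamma,\bk^*}$ in Theorem~\ref{thm:main} is at least $c_{d,K}N$, where $c_{d,K}>0$.
\end{enumerate}
\end{theorem}

The other sequences $\bk$ serve to treat the unweighted averages
\[
A_Bf(x):=\int_Bf(x-\gamma(t))\,dt,
\]
where $B\subset K$ is a ball. Suppose that the components of $\gamma'$ are linearly independent over $K$. Then for each $t$ the vectors $k\gamma^{[k]}(t)=(\gamma')^{[k-1]}(t)$, $1\leq k\leq N$, span $K^d$. Let $D(t)$ be the least sum of a sequence $\bk$ with $L_{\gamma,\bk}(t)\neq0$, and let $D_B:=\max_{t\in B}D(t)$.

\begin{theorem}\label{thm:local}
Under this hypothesis, $A_B$ maps $L^p$ to $L^q$ whenever
\begin{equation}\label{trapezoid}
0\leq\frac1p-\frac1q\leq\min\Big\{\frac1{D_B},\ \frac1{dp},\ \frac1{dq'}\Big\}.
\end{equation}
Condition \eqref{trapezoid} is necessary if $\frac1p-\frac1q\geq\min\{\frac1{dp},\frac1{dq'}\}$. It is necessary for all $p,q$ in each of the following cases:
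\begin{enumerate}
\item $L_{\gamma,\bk^*}$ has no zero in $B$, so that $D_B=D^*$;
\item $\ell=0$ or $\ell>\deg\gamma$;
\item $0\in B$ and $\gamma(t)=(t^{k_1},\dots,t^{k_d})$, where $k_1<\dots<k_d$ are nonzero in $K$. Here $D_B=k_1+\dots+k_d$.
\end{enumerate}
\end{theorem}

We do not determine the full range of exponents for every degenerate curve in small characteristic. That range cannot be read off from $\gamma'$ in general. For $K=\F_2((\varpi))$, the map $(y,z)\mapsto y^2+\varpi z^2$ is an isomorphism of locally compact groups from $K\times K$ onto $K$. Hence the plane curve $(t,t^6+\varpi t^{10})$, whose derivative is constant, obeys exactly the same estimates as the space curve $(t,t^3,t^5)$.

Over the real numbers the problem has a long history. The estimates for the moment curve $(t,t^2,\dots,t^d)$ begin with Littman \cite{Littman}, and Christ \cite{Christ} obtained the restricted weak-type endpoint bounds in all dimensions. Drury \cite{Drury} proposed affine arclength as the natural measure on degenerate curves. Endpoint bounds depending only on the degree of the polynomial were proved by Oberlin \cite{Oberlin} for $d=2$, by Dendrinos, Laghi, and Wright \cite{DLW} for $d=3$, and by Stovall \cite{Stovall} for $d\geq4$.

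As for other fields, Chung and Ham \cite{CH} studied certain complex curves, and Carbery, Stones, and Wright \cite{CSW} studied averages over finite fields. Hickman and Wright \cite{HW} considered the related restriction problem over $\Z/N\Z$. We know of no earlier uniform endpoint theorem for convolution over non-archimedean fields in all dimensions. Since the constant in Theorem~\ref{thm:main} is independent of $K$, the theorem also yields bounds for the curve $(t^{k_1},\dots,t^{k_d})$ over the finite rings $\F_b[\varpi]/(\varpi^n)$ which are uniform in $n$ and in the prime powers $b$ coprime to $k_1\cdots k_d$.

Small characteristic is a real obstacle to the combinatorial method of \cite{Christ}. That method needs certain sums of signs to be nonzero, and it counts the order to which $\det(\gamma'(t_1),\dots,\gamma'(t_d))$ vanishes when parameters collide. In characteristic two the sums may vanish, and the determinant is always divisible by $\prod_{i<j}(t_i-t_j)^2$.

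We follow instead the strategy of Gressman \cite{GressKBL,GressTest}, who derived $L^p$-improving estimates over $\R$ from inequalities of multilinear Kakeya type due to Guth \cite{Guth}, Zhang \cite{Zhang}, and Zorin-Kranich \cite{ZK}. Those inequalities rest on algebraic topology, which is unavailable over $K$. We prove the inequality that we need by choosing a balanced basis in a space of polynomials and counting dimensions over the residue field. The choice of basis is an ultrametric form of the radial isotropic position of Barthe \cite{Barthe} and Forster \cite{Forster}, and it plays a role similar to that of the handicaps in the work of Yu and Zhao \cite{YZ} on joints. Wronskians formed from Hasse derivatives are classical; see St\"ohr and Voloch \cite{SV}. The omission of exponents divisible by $\ell$ is familiar from Vinogradov's mean value problem in function fields; see \cite{KLZ}.

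\subsection*{Notation}
The ring of integers of $K$ is $\OO$, a uniformizer is $\varpi$, and the residue field $\kappa=\OO/\varpi\OO$ has $b$ elements. We normalize by $|\varpi|=b^{-1}$ and give $\OO$ Haar measure one. The absolute value extends to an algebraic closure $\overline K$. Vectors carry the maximum norm. Balls are closed and have radius in $b^\Z$, so the measure of a ball in $K$ equals its radius. For a ball $B\subset K$, we denote by $\overline B$ the closed disc in $\overline K$ with the same center and radius. Disjoint balls give disjoint discs. The rank of a set of vectors is the dimension of its span. Until Section~\ref{sec:sharp}, the implicit constants in $\lesssim$ depend only on $D$ (note that $d\leq D$).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{First reductions and a theorem from probability}\label{sec:reductions}

The adjoint of $T_{\gamma,\bk}$ is $T_{-\gamma,\bk}$, so only the $L^p\to L^q$ bound in Theorem~\ref{thm:main} needs proof. We may assume that $L_{\gamma,\bk}\not\equiv0$. Then the components of $\gamma'$ are linearly independent, and $\gamma$ is a proper map.

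It suffices to consider $f\geq0$ locally constant with compact support. Indeed, the operator obtained by restricting $t$ to a ball is continuous on $L^p$. The bound for it therefore extends to all of $L^p$ by density and Fatou's lemma, and monotone convergence removes the restriction on $t$.

We shall use the uniform law of large numbers of Vapnik and Chervonenkis in the following form; see \cite[Theorem 8.3.23]{Vershynin}. A family of sets \emph{shatters} a finite set $X$ if every subset of $X$ is the intersection of $X$ with a member of the family.

\begin{theorem}\label{thm:VC}
Let $\mu$ be a probability measure, and let $\mathcal S$ be a finite family of measurable sets that shatters no set with more than $m$ elements, where $m\geq1$. Let $\hat\mu$ be the empirical measure of $s$ independent samples from $\mu$. Then
\[
\mathbb E\max_{X\in\mathcal S}|\hat\mu(X)-\mu(X)|\leq C_0\sqrt{m/s},
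\]
where $C_0$ is an absolute constant.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deduction of Theorem~\ref{thm:main} from two lemmas}

For $t\in K^d$ let
\[
J(t):=|\det(\gamma'(t_1),\dots,\gamma'(t_d))|.
\]
The first lemma is an endpoint multilinear Kakeya inequality for the translates of $\gamma$.

\begin{lemma}\label{lemma:kakeya}
Let $F\geq0$ be locally constant with compact support in $K^d$, and set
\[
G(x):=\int_{K^d}J(t)\prod_{i=1}^dF(x-\gamma(t_i))\,dt .
\]
Then
\[
\Big(\int_{K^d}G^{1/(d-1)}\Big)^{(d-1)/d}\lesssim N\|F\|_1 .
\]
\end{lemma}

The second lemma concerns polynomials in one variable. Put $e_j:=k_j-1$ and $E:=e_1+\dots+e_d=D-d\geq1$.

\begin{lemma}\label{lemma:wronskian}
Let $u_1,\dots,u_d\in K[t]$ be nonzero and of degree at most $N$, and let $h_1,\dots,h_d>0$. Define
\[
U:=\max_i\frac{|u_i|}{h_i},\qquad
\Theta:=\bigg(\frac{\big|\det(u_i^{[e_j]})_{i,j}\big|}{h_1\cdots h_d\,U^d}\bigg)^{1/E}.
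\]
Then $\int_K\Theta(t)\,dt\lesssim N$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be as in Section~\ref{sec:reductions}, and let $G$ be formed from $F=f^p$. Fix $x$ for which $\varphi(t):=f(x-\gamma(t))$ is not identically zero. For a linear form $\xi$ on $K^d$, put
\[
h(\xi):=\int_K|\xi(\gamma'(t))|\,\varphi(t)^p\,dt .
\]
This function is continuous and homogeneous, and it is positive for $\xi\neq0$. By compactness there is a basis $\xi_1,\dots,\xi_d$ maximizing $|\det\xi|/\prod_ih(\xi_i)$, where $\det\xi$ is the determinant of the basis. Write $h_i=h(\xi_i)$. Replacing one member of the basis by a linear combination shows that
\begin{equation}\label{auerbach}
h\Big(\sum_ja_j\xi_j\Big)\geq|a_i|\,h_i\qquad\text{for each }i .
\end{equation}

Let $\Delta_m:=\det\big(\xi_i(\gamma'(t_j))\big)_{i,j\leq m}$, with $\Delta_0=1$. Expansion along the last column exhibits $\Delta_m$ as a linear form in $\gamma'(t_m)$ in which $\xi_m$ has coefficient $\Delta_{m-1}$. So \eqref{auerbach} gives
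\[
\int|\Delta_m|\,\varphi(t_m)^p\,dt_m\geq h_m|\Delta_{m-1}|.
\]
Since $|\Delta_d|=|\det\xi|\,J(t)$, we conclude that $h_1\cdots h_d\leq|\det\xi|\,G(x)$.

Apply Lemma~\ref{lemma:wronskian} to $u_i=\xi_i(\gamma')$. Here $\det(u_i^{[e_j]})=\det\xi\cdot L_{\gamma,\bk}$, and therefore
\[
|L_{\gamma,\bk}|\leq G(x)\,U^d\,\Theta^E\quad\text{a.e.}
\]
The definition of the $h_i$ gives $\int\varphi^pU\leq d$. As $d/D=1/p$ and $E/D=1/p'$, H\"older's inequality yields
\[
T_{\gamma,\bk}f(x)\leq G(x)^{1/D}\int\varphi\,U^{1/p}\,\Theta^{1/p'}\lesssim N^{1/p'}G(x)^{1/D}.
\]
Finally $q/D=1/(d-1)$, so by Lemma~\ref{lemma:kakeya}
\[
\|T_{\gamma,\bk}f\|_q\lesssim N^{1/p'}\big(N\|f\|_p^p\big)^{d/D}=N\|f\|_p.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The proof of Lemma~\ref{lemma:kakeya}}

For $v\in K^n\setminus\{0\}$, multiply $v$ by the power of $\varpi$ that makes its norm one, and reduce modulo $\varpi$. We denote the result by $\langle v\rangle\in\kappa^n\setminus\{0\}$. The map $v\mapsto\langle v\rangle$ is locally constant. If $\langle v_1\rangle,\dots,\langle v_m\rangle$ are linearly independent over $\kappa$, then
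\begin{equation}\label{orthogonal}
\Big|\sum_ja_jv_j\Big|=\max_j|a_jv_j|\qquad(a_j\in K).
\end{equation}

We shall label the points of $K^d$ by vectors in $\kappa^n$. Every set of large measure will have labels of large rank, while the ranks along a translate of $\gamma$ will be controlled by a degree. A combinatorial lemma then compares the two.

\subsection{Setup}

\begin{lemma}\label{lemma:balanced}
Let $\rho$ be a bounded, compactly supported probability density on $K^d$. Let $M\geq1$ and $n=\binom{M+d}d$. There is a basis $P=(P_1,\dots,P_n)$ of the polynomials of degree at most $M$ on $K^d$ such that, for every subspace $S\subset\kappa^n$,
\begin{equation}\label{balanced}
\int_{\{x:\ \langle P(x)\rangle\in S\}}\rho\leq\frac{\dim S+1}n .
\end{equation}
\end{lemma}

Note that $P(x)$ never vanishes, because the constants lie in the span of the basis.

\begin{proof}
Let $P^0$ be the basis of monomials. For $A\in GL_n(K)$ define
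\[
\Psi(A):=\int\log_b|AP^0(x)|\,\rho(x)\,dx-\frac1n\log_b|\det A| .
\]
The polynomial $V(x_1,\dots,x_n):=\det(P^0(x_1),\dots,P^0(x_n))$ is nonzero, and the ultrametric inequality gives $|\det A|\,|V|\leq\prod_j|AP^0(x_j)|$. Hence
\[
n\Psi(A)\geq\int\log_b|V|\,\prod_j\rho(x_j)\,dx_j>-\infty .
\]
We have used the local integrability of $\log|V|$. This follows by factoring in one variable and inducting on the number of variables, since $\int_B\log|t-z|\,dt$ is bounded below uniformly in $z\in\overline K$ for each ball $B$.

Choose $A$ with $\Psi(A)\leq\inf\Psi+1/n$, and put $P=AP^0$. Given $S$ of dimension $s$, take $A_1\in GL_n(\OO)$ whose reduction carries $S$ onto the span of the first $s$ coordinate vectors. Let $A'$ be obtained from $A_1A$ by multiplying its first $s$ rows by $\varpi$. Then $|\det A'|=b^{-s}|\det A|$. Moreover $|A'P^0(x)|\leq|P(x)|$ for every $x$, and $|A'P^0(x)|\leq b^{-1}|P(x)|$ when $\langle P(x)\rangle\in S$. Thus
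\[
-\frac1n\leq\Psi(A')-\Psi(A)\leq\frac sn-\int_{\{\langle P\rangle\in S\}}\rho .\qedhere
\]
\end{proof}

\subsection{Ranks along a curve}

\begin{lemma}\label{lemma:ranks}
Let $Q:K\to K^n\setminus\{0\}$ be a polynomial map, and let $\mathcal I$ be a finite family of disjoint balls in $K$. Then
\[
\sum_{I\in\mathcal I}\rank\{\langle Q(t)\rangle:t\in I\}\leq\deg Q+\#\mathcal I .
\]
\end{lemma}

\begin{proof}
For $I=a+c\OO$, expand $Q(a+cs)=\sum_iv_{I,i}s^i$, and let $\delta_I$ be the largest index at which $|v_{I,i}|$ attains its maximum. The residue field of $\overline K$ is infinite. Hence there is $\lambda\in\overline K^n$ with $|\lambda|=1$ such that $|\lambda\cdot v_{I,\delta_I}|=|v_{I,\delta_I}|$ for all $I\in\mathcal I$. By its Newton polygon, the nonzero polynomial $\lambda\cdot Q$ has exactly $\delta_I$ zeros in $\overline I$, counted with multiplicity. So $\sum_I\delta_I\leq\deg Q$.

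It remains to show that the rank on $I$ is at most $\delta_I+1$. After rescaling, we may assume that $I=\OO$, that $Q$ has coefficients in $\OO^n$, and that $Q$ modulo $\varpi$ is a nonzero polynomial of degree $\delta_I$. Put $m=\delta_I+2$, and suppose that $\langle Q(t_1)\rangle,\dots,\langle Q(t_m)\rangle$ are independent for some $t_j\in\OO$.

Let $R$ be the remainder of $Q$ on division by the monic polynomial $\Pi(t)=\prod_j(t-t_j)\in\OO[t]$. Since $\delta_I<m$, we have $R\equiv Q$ modulo $\varpi$. So some coefficient of $R$ has norm one, whereas the coefficient of $t^{m-1}$ has norm less than one. By Lagrange interpolation,
\[
R(t)=\sum_jc_j\frac{\Pi(t)}{t-t_j},\qquad c_j=\frac{Q(t_j)}{\Pi'(t_j)} .
\]
The first fact forces $\max_j|c_j|\geq1$, and the second says that $|\sum_jc_j|<1$. This contradicts \eqref{orthogonal}.
\end{proof}

\subsection{A combinatorial lemma}

Let $I_1,\dots,I_d$ be balls in $K$, with normalized Haar measures $\mu_1,\dots,\mu_d$, and let $\phi:I_1\times\dots\times I_d\to\kappa^n$ be locally constant. Fixing all variables except the $i$th gives a set of values of $\phi$. We call the average of its rank over the fixed variables the \emph{mean rank of $\phi$ in direction $i$}.

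\begin{lemma}\label{lemma:grid}
Suppose that for each $i$ the mean rank of $\phi$ in direction $i$ is at most $m_i$, where $m_i\geq1$. Then there is a subspace $S\subset\kappa^n$ with
\[
\dim S\lesssim m_1\cdots m_d,\qquad(\mu_1\times\dots\times\mu_d)\{\phi\in S\}\geq\tfrac12 .
\]
\end{lemma}

\begin{proof}
For each $i$, take $s_i=\lceil4d^2C_0^2m_i\rceil$ samples from $\mu_i$, all samples being independent, and let $\hat\mu_i$ be their empirical measure. Let $S$ be the span of the values of $\phi$ on the product of the $d$ sample sets. Then $\dim S\leq s_1\cdots s_d$. Define
\[
a_i:=(\mu_1\times\dots\times\mu_i\times\hat\mu_{i+1}\times\dots\times\hat\mu_d)\{\phi\in S\},
\]
so that $a_0=1$.

Fix the variables $t_j$ with $j\neq i$, and consider the sets $\{t_i:\phi(t)\in S'\}$, where $S'$ runs over all subspaces of $\kappa^n$. If they shatter a finite set, then no value of $\phi$ on that set lies in the span of the values at the other points. So the cardinality of the set is at most the rank $m$ of $t_i\mapsto\phi(t)$. Theorem~\ref{thm:VC} gives
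\[
\mathbb E\max_{S'}\big|(\mu_i-\hat\mu_i)\{t_i:\phi(t)\in S'\}\big|\leq C_0\sqrt{m/s_i},
\]
the case $m=0$ being trivial.

The difference $|a_i-a_{i-1}|$ is at most the integral of this maximum against $\prod_{j<i}\mu_j\times\prod_{j>i}\hat\mu_j$. That random measure is independent of $\hat\mu_i$, and its expectation is $\prod_{j\neq i}\mu_j$. By Jensen's inequality,
\[
\mathbb E|a_i-a_{i-1}|\leq C_0\sqrt{m_i/s_i}\leq\frac1{2d}.
\]
Hence $\mathbb Ea_d\geq\frac12$, and some choice of the samples has $a_d\geq\frac12$.
\end{proof}

\subsection{Conclusion of the proof}

Fix a ball $B\subset K$ and $\eps>0$. Let $J_\eps$ equal $J$ on $\{t\in B^d:J(t)\geq\eps\}$ and vanish elsewhere. By monotone convergence, it suffices to prove Lemma~\ref{lemma:kakeya} with $J_\eps$ in place of $J$. We keep the letter $G$ for the resulting function, and we may assume that it is not identically zero.

Choose a ball $H\subset K^d$ about the origin such that $F$ is constant on the cosets of the group $H$. Partition $B$ into a family $\mathcal I$ of balls of a common radius $r$, so small that the following hold.
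\begin{enumerate}
\item For $I\in\mathcal I$, the set $\gamma(I)$ lies in one coset $\gamma_I+H$.
\item $J_\eps$ is constant on each product $I_1\times\dots\times I_d$ of balls in $\mathcal I$.
\item On each such product where $J_\eps\neq0$, the map $\Sigma(t):=\sum_i\gamma(t_i)$ is injective and multiplies measure by $J_\eps$.
\end{enumerate}
To justify (3), let $A$ be the derivative of $\Sigma$ at a point of the product. Then $A^{-1}$ is bounded in terms of $\gamma,B,\eps$, and
\[
|\Sigma(t)-\Sigma(t')-A(t-t')|\leq C_{\gamma,B}\,r\,|t-t'|
\]
on the product. For small $r$, the map $A^{-1}\Sigma$ is thus an isometry of the product into a ball of radius $r$. Such an isometry is onto and preserves measure.

The function $G$ is bounded, compactly supported, and constant on cosets of $H$. Apply Lemma~\ref{lemma:balanced}, with a large integer $M$, to
\[
\rho:=G^{1/(d-1)}\Big/\int G^{1/(d-1)} .
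\]
For $x\in K^d$ and $I\in\mathcal I$, let $m(x,I)\geq1$ be the average of
\[
\rank\{\langle P(y+\gamma(t))\rangle:t\in I\}
\]
over $y\in x-\gamma_I+H$. The map $t\mapsto P(y+\gamma(t))$ has degree at most $MN$. Averaging Lemma~\ref{lemma:ranks} over a coset of $H$, we obtain
\begin{equation}\label{upper}
\sum_{I\in\mathcal I}m(y+\gamma_I,I)\leq MN+\#\mathcal I\qquad\text{for all }y\in K^d .
\end{equation}

In the other direction, we claim that for all $x$ and all $I_1,\dots,I_d\in\mathcal I$,
\begin{equation}\label{lower}
n\,\rho(x)\int_{I_1\times\dots\times I_d}J_\eps\lesssim\prod_{i=1}^dm(x,I_i).
\end{equation}
We may assume that $J_\eps\neq0$ on this product. For $z\in x-\sum_i\gamma_{I_i}+H$, put $\phi_z(t):=\langle P(z+\Sigma(t))\rangle$. If $z$ is uniformly distributed in this coset and $t_j\in I_j$ are fixed for $j\neq i$, then $z+\sum_{j\neq i}\gamma(t_j)$ is uniformly distributed in $x-\gamma_{I_i}+H$. So the mean rank of $\phi_z$ in direction $i$ has average $m(x,I_i)$ over $z$. Dividing by $m(x,I_i)$ and summing in $i$, we find one $z$ for which this mean rank is at most $d\,m(x,I_i)$ for every $i$.

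Let $S$ be the subspace given by Lemma~\ref{lemma:grid} for this $\phi_z$. By (3), the set $\{\langle P\rangle\in S\}$ meets $x+H$ in measure at least $\frac12\int_{I_1\times\dots\times I_d}J_\eps$. Since $\rho$ is constant on $x+H$, the claim \eqref{lower} follows from \eqref{balanced}.

Multiply \eqref{lower} by $\prod_iF(x-\gamma_{I_i})$ and sum over $I_1,\dots,I_d$. Taking $d$th roots gives
\[
\big(n\,\rho(x)\,G(x)\big)^{1/d}\lesssim\sum_{I\in\mathcal I}m(x,I)\,F(x-\gamma_I).
\]
Now integrate in $x$, substitute $y=x-\gamma_I$ in each term, and use \eqref{upper}. The result is
\[
n^{1/d}\Big(\int G^{1/(d-1)}\Big)^{(d-1)/d}\lesssim(MN+\#\mathcal I)\,\|F\|_1 .
\]
The family $\mathcal I$ does not depend on $M$, and $n\geq M^d/d!$. Dividing by $M$ and letting $M\to\infty$ proves Lemma~\ref{lemma:kakeya}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The proof of Lemma~\ref{lemma:wronskian}}

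Let $Z\subset\overline K$ be the set of zeros of $u_1\cdots u_d$, so that $\#Z\leq dN$. If $Z$ is empty, the $u_i$ are constant and $\Theta=0$. Otherwise, for $t\in K\setminus Z$, let $\delta(t)$ be the distance from $t$ to $Z$.

Let $\sigma_{i,e}(t)$ be the $e$th elementary symmetric function of the numbers $1/(t-z)$, where $z$ runs over the zeros of $u_i$ with multiplicity. Factoring $u_i(t+h)$ shows that $u_i^{[e]}=u_i\,\sigma_{i,e}$. Therefore
\begin{equation}\label{theta}
\Theta^E=\big|\det(\sigma_{i,e_j})\big|\prod_{i=1}^d\frac{|u_i|}{h_iU}.
\end{equation}
By the ultrametric inequality, $|\sigma_{i,e}|\leq\delta^{-e}$. So the determinant is at most $\delta^{-E}$ in absolute value. Each factor in the product is at most one, and thus $\Theta\leq1/\delta$.

We first discard the points with $\delta(t)\notin b^\Z$. For $z\in Z$, let $X_z$ be the set of $t\in K\setminus\{z\}$ with $|t-z|\notin b^\Z$. If $t,t'\in X_z$, then $|t-z|=|t'-z|$, since otherwise $|t-t'|$ would equal the larger of the two. So $|t-z|$ is constant on $X_z$, and the diameter of $X_z$ is at most this constant. Hence $\int_{X_z}|t-z|^{-1}dt\leq1$. The discarded points contribute at most $\#Z$ to $\int\Theta$.

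For each remaining $t$, let $B(t)$ be the ball about $t$ of radius $\delta(t)$. It is the smallest ball $B$ containing $t$ for which $Z\cap\overline B$ is nonempty. The nonempty sets of the form $Z\cap\overline B$ are pairwise nested or disjoint, so there are fewer than $2\#Z$ of them. It therefore suffices to prove, for each such set $Y$, that
\begin{equation}\label{chain}
\sum_{B:\ Z\cap\overline B=Y}\ \int_{\{t:\ B(t)=B\}}\Theta\,dt\lesssim1 .
\end{equation}

The balls in this sum are nested, and so they have a common point $a\in K$. Their radii are all the powers of $b$ between an infimum $r_-\geq0$ and a supremum $r_+\leq\infty$. We have $|z-a|\leq r_-$ for $z\in Y$, and $|z-a|>r_+$ for $z\in Z\setminus Y$. The term of \eqref{chain} belonging to the ball of radius $r$ is at most the supremum of $r\Theta$ over its domain of integration. In particular the term with $r=r_-$, if present, is at most one.

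Let $B$ have radius $r>r_-$, and let $B(t)=B$. The minimality of $B(t)$ forces $|t-a|=r$. Hence $|t-z|=r$ for $z\in Y$, and $|t-z|=|a-z|$ for $z\in Z\setminus Y$. If $\nu_i$ is the number of zeros of $u_i$ in $Y$, counted with multiplicity, it follows that
\[
|u_i(t)|/h_i=c_i\,r^{\nu_i},
\]
where $c_i>0$ does not depend on $r$ or $t$. There are two cases.

If $\nu_1\neq\nu_2$, we keep only the first two factors of the product in \eqref{theta} and obtain
\[
(r\Theta(t))^E\leq\min\Big\{\frac{c_1}{c_2}r^{\nu_1-\nu_2},\ \frac{c_2}{c_1}r^{\nu_2-\nu_1}\Big\}.
\]

If $\nu_1=\nu_2$, put $\eta:=\max\{r_-/r,\ r/r_+\}\leq1$. The number $(t-a)/(t-z)$ is within $\eta$ of $1$ when $z\in Y$, and within $\eta$ of $0$ when $z\in Z\setminus Y$. So $(t-a)^e\sigma_{i,e}(t)$ has absolute value at most one and is within $\eta$ of $\binom{\nu_i}e$. In the matrix $\big((t-a)^{e_j}\sigma_{i,e_j}(t)\big)$ the first two rows thus differ by at most $\eta$. By \eqref{theta},
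\[
(r\Theta(t))^E\leq\max\{r_-/r,\ r/r_+\}.
\]

In either case, the terms of \eqref{chain} with $r>r_-$ are dominated by two geometric series with first term at most one and ratio $b^{-1/E}\leq2^{-1/E}$. This proves \eqref{chain} and Lemma~\ref{lemma:wronskian}, and so completes the proof of Theorem~\ref{thm:main}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The proofs of Theorems~\ref{thm:sharp} and~\ref{thm:local}}\label{sec:sharp}

In this section, implicit constants may depend on $K$, $\gamma$, and the base point $t_0$. We write $\theta:=\frac1p-\frac1q$, and $B_r$ for the ball of radius $r\leq1$ about $t_0$.

Suppose that convolution with the image of $w\,dt$ under $\gamma$ has norm $A$ from $L^p$ to $L^q$. If a compact open subgroup $H\subset K^d$ contains $\gamma(B_r)-\gamma(t_0)$, then testing on the indicator function of $H$ gives
\begin{equation}\label{knapp}
\int_{B_r}w\leq A\,|H|^\theta .
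\end{equation}
In small characteristic, the efficient subgroups are not always boxes.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(1) If $\ell>0$, each integer in $[1,k_d]$ has a unique expression $k_i\ell^j$. Define
\[
\mathcal A(z):=\sum_{k_i\ell^j\leq k_d}\gamma^{[k_i\ell^j]}(t_0)\,z_i^{\ell^j},\qquad\mathcal A_0(z):=\sum_{i=1}^d\gamma^{[k_i]}(t_0)\,z_i .
\]
If $\ell=0$, let $\mathcal A=\mathcal A_0$. In both cases $\mathcal A:K^d\to K^d$ is additive, $\mathcal A(z)=\mathcal A_0(z)+O(|z|^2)$ for $|z|\leq1$, and
\[
\gamma(t_0+h)-\gamma(t_0)=\mathcal A(h^{k_1},\dots,h^{k_d})+O(|h|^{k_d+1})\qquad(|h|\leq1).
\]

Fix a compact open $\OO$-submodule $V\subset K^d$ containing $\mathcal A_0(\OO^d)$. Its measure can be taken arbitrarily close to $|\det\mathcal A_0|$. Choose $c\in K$ with $|c|=r^{k_d}$, and set
\[
R:=\{z:|z_i|\leq r^{k_i}\text{ for all }i\},\qquad H:=\mathcal A(R)+cV .
\]
For small $r$, the group $cV$ contains both $\mathcal A(c\OO^d)$ and the error term above for $|h|\leq r$. So $H$ contains $\gamma(B_r)-\gamma(t_0)$, and the index of $cV$ in $H$ is at most the index of $c\OO^d$ in $R$. Thus $|H|\leq|V|\,r^{D^*}$. Both assertions now follow from \eqref{knapp} and the Lebesgue differentiation theorem.

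(2) We first check that affine arclength is independent of the parametrization. Let $\phi\in K[s]$, and put $\eta=\phi(s+h)-\phi(s)=\phi'(s)h+\cdots$. Then
\[
\gamma(\phi(s+h))=\sum_k\gamma^{[k]}(\phi(s))\,\eta^k .
\]
If $\ell>0$ divides $k$, then $\eta^k$ is a polynomial in $h^\ell$ and does not contribute to the coefficient of $h^{k_j}$. So $(\gamma\circ\phi)^{[k_j]}$ equals $(\phi')^{k_j}\gamma^{[k_j]}\circ\phi$ plus a combination of the $\gamma^{[k_i]}\circ\phi$ with $i<j$. Consequently
\[
L_{\gamma\circ\phi,\bk^*}=(\phi')^{D^*}\,L_{\gamma,\bk^*}\circ\phi .
\]

Now take $\gamma(t)=(t^{k_1},\dots,t^{k_d})$, for which $L_{\gamma,\bk^*}=k_1\cdots k_d$. Let $m=\lfloor N/k_d\rfloor$ and $\phi(s)=c\prod_{j=1}^m(s-a_j)$, with distinct $a_j\in K$. When $|c|$ is large, $\phi$ maps each of $m$ disjoint balls bijectively onto $\OO$. A change of variables shows that
\[
T_{\gamma\circ\phi,\bk^*}\mathbf 1_{\OO^d}\geq m\,|k_1\cdots k_d|^{1/D^*}\quad\text{on }\OO^d .
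\]
Since $\gamma\circ\phi$ has degree at most $N$, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Cover $B$ by finitely many balls, on each of which some $L_{\gamma,\bk}$ with $D\leq D_B$ is bounded away from zero. On each of these balls, interpolate Theorem~\ref{thm:main} with the trivial bounds on $L^1$ and $L^\infty$. This gives the range \eqref{trapezoid} with $D$ in place of $D_B$, which contains the range claimed.

Conversely, suppose that $A_B$ maps $L^p$ to $L^q$. Testing on large balls gives $\theta\geq0$. Choose $t_0\in B$ with $D(t_0)=D_B$, and let $\bk$ be a sequence with sum $D_B$ such that the vectors $v_i:=k_i\gamma^{[k_i]}(t_0)$ form a basis. By the minimality of $D(t_0)$,
\begin{equation}\label{flag}
k\gamma^{[k]}(t_0)\in\operatorname{span}\{v_i:k_i\leq k\}\qquad\text{for every }k\geq1,
\end{equation}
for otherwise one of the $k_i>k$ could be exchanged for $k$. Let $r$ be small enough that $B_r\subset B$. By \eqref{flag}, the set $\gamma'(B_r)$ lies in
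\[
V_r:=\Big\{\sum_ia_iv_i:\ |a_i|\leq Cr^{k_i-1}\Big\},
\]
where $C$ is independent of $r$. Note that $|V_r|\lesssim r^{D_B-d}$.

If $\eps=|c|$ is small enough in terms of $r$, then $\gamma(t+h)-\gamma(t)\in cV_r$ for $t\in B_r$ and $|h|\leq\eps$. So $A_{B_r}\mathbf 1_{cV_r}$ is supported on at most $r/\eps$ cosets of $cV_r$. Its integral is $r|cV_r|$. H\"older's inequality therefore gives
\[
r^{1/q}\,\eps^{1/q'}\lesssim\big(\eps^d\,r^{D_B-d}\big)^\theta .
\]
Letting $\eps\to0$ shows that $d\theta\leq1/q'$. If equality holds, letting $r\to0$ shows that $(D_B-d)\theta\leq1/q$, and adding the two relations gives $D_B\theta\leq1$. By duality, $d\theta\leq1/p$, and equality again forces $D_B\theta\leq1$. This proves the first assertion of necessity.

It remains to show that $D_B\theta\leq1$ in the three listed cases. Case (1) is contained in Theorem~\ref{thm:sharp}. In case (3), $L_{\gamma,\bk}$ is a nonzero constant, so that $D_B=D(0)=k_1+\dots+k_d$ and we may take $t_0=0$. In cases (2) and (3), then, \eqref{flag} holds with $\gamma^{[k]}(t_0)$ in place of $k\gamma^{[k]}(t_0)$. Hence $\gamma(B_r)-\gamma(t_0)$ lies in the group $\{\sum_ia_iv_i:|a_i|\leq Cr^{k_i}\}$, whose measure is $O(r^{D_B})$. By \eqref{knapp} we have $r\lesssim r^{D_B\theta}$ as $r\to0$, and so $D_B\theta\leq1$.
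\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
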